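\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\qed}{\hspace{\stretch{1}}$\Box$}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\qed\par\medskip}

\title{Consistent rounding of measures and curved rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every probability measure on the unit square can be approximated by $N$ points with discrepancy at most $\frac12\log_2N+2$. This is optimal up to a constant factor, and settles the planar case of a question of Aistleitner, Bilyk and Nikolov. The points are derived from a total order that is fitted to the measure. The same kind of order digitizes every diffused family of curved rays with the optimal Hausdorff error $O(\log n)$, improving on $O(\sqrt{n\log n})$. For infinite sequences we cover all dimensions: every probability measure on $[0,1]^d$ has a sequence of discrepancy $O(\log^dN)$.
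\end{abstract}

\section{Introduction}

Replacing a continuous distribution by a few points is a basic task in numerical integration, in range counting and in digital geometry. The usual test of such a replacement is to count the points in boxes. For $b\in[0,1]^d$, write $[0,b]=[0,b_1]\times\dots\times[0,b_d]$. If $\mu$ is a Borel probability measure on $[0,1]^d$ and $P$ is a multiset of $N$ points, the \emph{discrepancy} of $P$ is
\[
D(P,\mu)=\sup_{b\in[0,1]^d}\bigl|\,|P\cap[0,b]|-N\mu([0,b])\,\bigr|.
\]
All logarithms in this paper are binary.

For the Lebesgue measure, the classical constructions of van der Corput, Hammersley and Halton, see~\cite{vdC35,Hal60}, have the following two properties, with constants depending only on $d$.

\begin{enumerate}
\item[(P)] \emph{Point set property:} For every $N\ge2$ there is a multiset $P$ of $N$ points with $D(P,\mu)=O(\log^{d-1}N)$.
\item[(S)] \emph{Sequence property:} There is an infinite sequence whose first $N$ terms have discrepancy $O(\log^dN)$, for every $N\ge2$.
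\end{enumerate}

By Schmidt's theorem~\cite{Sch72}, every set of $N$ points in the square has discrepancy $\Omega(\log N)$ with respect to the Lebesgue measure. So (P) cannot be improved for $d=2$.

The classical constructions depend on the product structure of the measure. Polylogarithmic bounds for arbitrary measures go back to Beck~\cite{Beck84} and to Aistleitner and Dick~\cite{AD14}. The best bounds known to us come from Nikolov's theorem~\cite{Nik17} on two-colorings of point sets, and they miss both (P) and (S) by a factor of $\sqrt{\log N}$.

\begin{theorem}\textnormal{\cite{ABN18}}\label{t:abn}
Every Borel probability measure on $[0,1]^d$ has point sets of discrepancy $O(\log^{d-1/2}N)$, and a sequence of discrepancy $O(\log^{d+1/2}N)$.
\end{theorem}

Aistleitner, Bilyk and Nikolov~\cite{ABN18} raised the question whether the loss is real, that is, whether some measure is harder to approximate than the Lebesgue measure. Fairchild, Goering and Wei{\ss}~\cite{FGW21} treated point sets for $d=1$, and discrete measures with quickly decaying weights.

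A simple example shows the difficulty in the plane. Cut the square into $N$ horizontal slices of equal mass, and let $\mu_i$ be the distribution of the first coordinate in slice $i$. It is tempting to put the $i$th point at the $\tau_i$-quantile of $\mu_i$, where $(\tau_i)$ is the van der Corput sequence. This works if all the $\mu_i$ are equal. But suppose that $\mu_i$ is split evenly between $0$ and $1$ when $\tau_i<1/2$, and is concentrated at $1$ otherwise. Then about $N/2$ points get first coordinate $0$, where $N/4$ are wanted. Independent random $\tau_i$ avoid this, but in general leave an error of order $\sqrt N$.

The same difficulty appears in digital geometry. Chun et al.~\cite{CKNT09} digitized the straight rays from the origin consistently, with Hausdorff error $O(\log n)$ on the $n\times n$ grid, and proved that this is optimal. Chun, Kikuchi and Tokuyama~\cite{CKT19} posed the problem for \emph{diffused} families of curved rays, that is, families in which two rays never approach each other. Using random choices they obtained the bound $O(\sqrt{n\log n})$.

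Our starting point is the work of Christ, P\'alv\"olgyi and Stojakovi\'c~\cite{CPS12}. They showed that any total order on the levels $x+y$ of the grid yields consistent digital segments. To get a small error they use an order based on divisibility by powers of $2$, split a segment at its greatest level, and lose only a constant in each split. We keep this scheme, but we construct the order during the splitting, so that it fits the given measure. The main point is that a split still costs only an additive constant, however differently the mass is distributed in the two halves.

\begin{theorem}\label{t:plane}
For every Borel probability measure $\mu$ on $[0,1]^2$ and every $N\ge1$ there is a multiset $P$ of $N$ points with
\[
D(P,\mu)\le\tfrac12\lceil\log N\rceil+1.
\]
\end{theorem}

Hence (P) holds for every measure in the plane, and there the Lebesgue measure is the hardest one up to a constant factor. The same construction closes the gap for curved rays; the definitions are given in Section~\ref{s:rays}.

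\begin{theorem}\label{t:rays}
Every diffused family has a consistent system of digital rays in which the digital ray to each grid point $p=(p_x,p_y)\ne(0,0)$ is within Hausdorff distance $O(\log(p_x+p_y+1))$ of the corresponding arc. The constant is absolute.
\end{theorem}

For sequences we remove the loss in every dimension, again by building a total order through repeated halving.

\begin{theorem}\label{t:seq}
For every $d\ge1$, every Borel probability measure on $[0,1]^d$ has property (S), with a constant depending only on $d$.
\end{theorem}

We do not prove (P) for $d\ge3$, and we do not claim that the exponent in Theorem~\ref{t:seq} is optimal for $d\ge2$.

Section~\ref{s:order} contains the construction of the order. We apply it to planar measures in Section~\ref{s:plane} and to curved rays in Section~\ref{s:rays}. Theorem~\ref{t:seq} is proved in Section~\ref{s:high}.

\section{Total orders derived from a chain of functions}\label{s:order}

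Let $T$ be a linearly ordered set with least element $t_-$ and greatest element $t_+$. For functions $f,g\colon T\to\R$, write $f\sqsubseteq g$ if $g-f$ is nondecreasing. A \emph{chain} is a finite or infinite sequence
\[
0=F_0\sqsubseteq F_1\sqsubseteq F_2\sqsubseteq\cdots,\qquad\text{with } F_k(t_-)=0\text{ and }F_k(t_+)=k\text{ for all }k.
\]
The chain is \emph{integral} if all its functions take integer values.

An integral chain $(A_k)$ defines a total order on its positive indices. Indeed, $A_i-A_{i-1}$ is nondecreasing and runs from $0$ to $1$, so it is the indicator function of an upward closed set $U_i\subseteq T$. Any two such sets are comparable under inclusion. We put $i\prec j$ if $U_i\subsetneq U_j$, or if $U_i=U_j$ and $i<j$. If $t\in U_i$ and $i\prec j$, then $t\in U_j$. This gives the following.

\begin{obs}\label{o:order}
For all $t$ and $k$, the indices $i\le k$ with $t\in U_i$ are exactly the $A_k(t)$ greatest elements of $\{1,\dots,k\}$ with respect to $\prec$.
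\end{obs}

Our task is therefore to round an arbitrary chain to an integral one. We call $A$ an \emph{$e$-rounding} of $F$ if $A$ takes integer values, $|A-F|\le e$ everywhere, and $A=F$ at $t_-$ and $t_+$. We write $[z]=\lfloor z+1/2\rfloor$. The function $[F_k]$ is a $\frac12$-rounding of $F_k$, but these functions need not form a chain.

\begin{theorem}\label{t:chain}
\begin{enumerate}
\item[1)] For every chain $F_0,\dots,F_N$ there is an integral chain $A_0,\dots,A_N$ such that $A_N=[F_N]$ and each $A_k$ is a $\frac12(\lceil\log N\rceil+1)$-rounding of $F_k$.
\item[2)] For every infinite chain $(F_k)$ there is an integral chain $(A_k)$ such that $A_k$ is a $(\log k+1)$-rounding of $F_k$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

The proof rests on the next lemma, which inserts one function between two that have already been rounded. The supremum in its proof is modeled on McShane's extension formula~\cite{McS34}.

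\begin{lemma}\label{l:insert}
Let $F'\sqsubseteq F\sqsubseteq F''$, where $F(t_-)$ and $F(t_+)$ are integers. Let $A'$ and $A''$ be $e$-roundings of $F'$ and $F''$, with $A'\sqsubseteq A''$. Then $F$ has an $(e+\frac12)$-rounding $A$ with $A'\sqsubseteq A\sqsubseteq A''$.
\end{lemma}

\begin{proof}
Put $\varepsilon(t_-)=\varepsilon(t_+)=0$, and $\varepsilon(t)=e$ for all other $t$. Then $|A'-F'|\le\varepsilon$ and $|A''-F''|\le\varepsilon$. For $s\in T$ define
\[
C_s(t)=\begin{cases}A'(t)-A'(s)&\text{if }t\ge s,\\ A''(t)-A''(s)&\text{if }t\le s.\end{cases}
\]
On each side of $s$, the function $C_s$ has the increments of $A'$ or those of $A''$. As $A'\sqsubseteq A''$, it follows that $A'\sqsubseteq C_s\sqsubseteq A''$.

We claim that
\begin{equation}\label{e:C}
C_s(t)\le F(t)-F(s)+\varepsilon(s)+\varepsilon(t)\qquad\text{for all }s,t\in T.
\end{equation}

\emph{Case 1.} If $t\ge s$, then $C_s(t)\le F'(t)-F'(s)+\varepsilon(s)+\varepsilon(t)$. Since $F-F'$ is nondecreasing, $F'(t)-F'(s)\le F(t)-F(s)$.

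\emph{Case 2.} If $t\le s$, then $C_s(t)\le F''(t)-F''(s)+\varepsilon(s)+\varepsilon(t)$. Since $F''-F$ is nondecreasing, $F''(t)-F''(s)\le F(t)-F(s)$.

This proves~(\ref{e:C}). Now let
\[
B(t)=\sup_{s\in T}\bigl(F(s)-\varepsilon(s)+C_s(t)\bigr).
\]
The choice $s=t$ gives $B\ge F-\varepsilon$, and~(\ref{e:C}) gives $B\le F+\varepsilon$. Moreover, $B-A'$ is a supremum of nondecreasing functions, so it is nondecreasing. Likewise, $B-A''$ is a supremum of nonincreasing functions, so it is nonincreasing.

Take $A=[B]$. Since $A'$ and $A''$ take integer values, $A-A'=[B-A']$ is nondecreasing and $A-A''=[B-A'']$ is nonincreasing. Also $|A-F|\le e+\frac12$. At $t_-$ and $t_+$ the function $B$ equals the integer value of $F$, and so does $A$.
\end{proof}

\noindent{\bf Example.} Suppose that $F=(F'+F'')/2$, as happens in the middle of an interval of indices when $T=[0,1]$ and $F_k(t)=kt$. Then we may simply take $A=A'+\lceil(A''-A')/2\rceil$. In other words, the unit jumps of $A''-A'$ are dealt alternately to the left and the right half of the interval. This is the alternation on which the error bound in~\cite{CPS12} is based, and Lemma~\ref{l:insert} replaces it for a general $F$.

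\medskip

\begin{proof}(of Theorem~\ref{t:chain})
We first show the following. Let $0<b-a\le2^m$, and let $A_a\sqsubseteq A_b$ be $e$-roundings of $F_a$ and $F_b$. Then there are $(e+m/2)$-roundings $A_k$ of $F_k$, for $a<k<b$, with $A_a\sqsubseteq A_{a+1}\sqsubseteq\dots\sqsubseteq A_b$.

We use induction on $m$; for $m=0$ there is nothing to prove. If $b-a\le2^{m-1}$, the induction hypothesis applies directly. Otherwise let $c=a+2^{m-1}$. Lemma~\ref{l:insert} gives an $(e+\frac12)$-rounding $A_c$ of $F_c$ with $A_a\sqsubseteq A_c\sqsubseteq A_b$. We then apply the induction hypothesis to $[a,c]$ and to $[c,b]$, with $e+\frac12$ in place of $e$.

For 1), take $A_0=0$ and $A_N=[F_N]$. Since $F_N$ is nondecreasing, $A_0\sqsubseteq A_N$. Now use the statement above with $e=\frac12$ and $m=\lceil\log N\rceil$.

For 2), put $A_0=0$, $A_1=[F_1]$, and
\[
A_{2^{j+1}}=A_{2^j}+[F_{2^{j+1}}-F_{2^j}]\qquad(j\ge0).
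\]
Then $A_0\sqsubseteq A_1\sqsubseteq A_2\sqsubseteq A_4\sqsubseteq\cdots$, and $A_{2^j}$ is a $\frac12(j+1)$-rounding of $F_{2^j}$. Fill in each interval $[2^j,2^{j+1}]$ as above, with $e=\frac12(j+2)$ and $m=j$. For $2^j\le k<2^{j+1}$ the error is at most $j+1\le\log k+1$.
\end{proof}

\section{Point sets with small discrepancy in the plane}\label{s:plane}

We now turn a measure into a chain. A horizontal line may carry positive mass, so we use an auxiliary uniform variable to cut the measure into slices.

\medskip

\begin{proof}(of Theorem~\ref{t:plane})
Let $G$ be the distribution function of the second coordinate under $\mu$, and let $q(u)=\min\{y:G(y)\ge u\}$ for $0<u<1$. Thus $q(u)\le b$ if and only if $u\le G(b)$. Let $U$ be uniform on $(0,1)$ and put $Y=q(U)$. Draw $X$ from the conditional distribution of the first coordinate given that the second one is $Y$. Then $(X,Y)$ has law $\mu$.

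On $T=\{-1\}\cup[0,1]$ define
\[
F_k(a)=N\Pr[X\le a,\ U\le k/N]\qquad(0\le k\le N).
\]
This is a chain of right-continuous functions. Let $(A_k)$ be the integral chain from part 1) of Theorem~\ref{t:chain}, and let $e=\frac12(\lceil\log N\rceil+1)$. Each set $U_i$ contains $1$ and does not contain $-1$. Put $x_i=\inf U_i\in[0,1]$.

For $0\le a<1$, the number of $i\le k$ with $x_i\le a$ is the right limit of $A_k$ at $a$. For $a=1$ it is $k$. By the right continuity of $F_k$, in both cases
\begin{equation}\label{e:count}
\bigl|\,|\{i\le k:x_i\le a\}|-F_k(a)\,\bigr|\le e.
\end{equation}

Let $P$ consist of the points $(x_i,y_i)$, where $y_i=q\bigl((i-\frac12)/N\bigr)$ and $1\le i\le N$. Consider a box $[0,a]\times[0,b]$, and let $k=[NG(b)]$. We have $y_i\le b$ exactly when $i\le k$. So the number of points of $P$ in the box is the number counted in~(\ref{e:count}). On the other hand,
\[
N\mu([0,a]\times[0,b])=N\Pr[X\le a,\ U\le G(b)],
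\]
and this differs from $F_k(a)$ by at most $|NG(b)-k|\le\frac12$. Hence $D(P,\mu)\le e+\frac12$.
\end{proof}

We mention two consequences. First, suppose that both marginals of $\mu$ are uniform, that is, $\mu$ is a permuton. Then $A_N(a)=[Na]$ on $[0,1]$, so the $x_i$ are the numbers $(j-\frac12)/N$ in some order, and $y_i=(i-\frac12)/N$. Thus $P$ is the plot of a permutation, and the bound of Theorem~\ref{t:plane} holds for the approximation of permutons by permutations.

Second, by inclusion--exclusion and passing to limits, the error on any axis-parallel rectangle is at most $4D(P,\mu)$. So every planar distribution has an $\varepsilon$-approximation for rectangles consisting of $O(\varepsilon^{-1}\log\varepsilon^{-1})$ points, which is optimal by Schmidt's theorem. These points need not lie in the support of the distribution. For this reason our result gives no bound for the coloring problem studied in~\cite{Nik17}.

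\section{Digital curved rays}\label{s:rays}

A \emph{ray} is an unbounded curve that starts at the origin $o$ and is nondecreasing in both coordinates. We parametrize it by the level $s=x+y$, as $(s-\gamma(s),\gamma(s))$, and identify it with the function $\gamma$. Thus $\gamma(0)=0$, and both $\gamma(s)$ and $s-\gamma(s)$ are nondecreasing. We call a family $\Gamma$ of rays \emph{diffused} if it satisfies two conditions.

\begin{enumerate}
\item[(D1)] The two half-axes belong to $\Gamma$, and every grid point of the nonnegative quadrant lies on a ray of $\Gamma$.
\item[(D2)] For all $\gamma,\gamma'\in\Gamma$, the difference $\gamma'(s)-\gamma(s)$ is a monotone function of $s$.
\end{enumerate}

For differentiable rays, as considered in~\cite{CKT19}, condition (D2) holds if the slopes of the rays increase with $y$ along each line $x+y=s$. For instance, for a fixed $\alpha>0$, the curves $y=ax^\alpha$ together with the half-axes form a diffused family. We need no smoothness.

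A \emph{consistent system of digital rays} assigns a set $S(p)$ to each grid point $p$ of the quadrant, subject to the following conditions.

\begin{enumerate}
\item[(R1)] $S(p)$ is the vertex set of a grid path from $o$ to $p$ that moves only up and to the right.
\item[(R2)] If $r\in S(p)$, then $S(r)\subseteq S(p)$.
\item[(R3)] For every $p$ there is a grid point $r\ne p$ with $S(p)\subseteq S(r)$.
\end{enumerate}

Let $\prec$ be a total order on the positive integers, let $p=(p_x,p_y)$, and put $k=p_x+p_y$. Following~\cite{CPS12}, we let $S_\prec(p)$ be the path of $k$ steps whose $i$th step goes up exactly when $i$ is one of the $p_y$ greatest elements of $\{1,\dots,k\}$. We include the short proof of consistency.

\begin{lemma}\textnormal{\cite{CPS12}}\label{l:cons}
The paths $S_\prec(p)$ satisfy (R1)--(R3).
\end{lemma}

\begin{proof}
Condition (R1) is clear. A path of $k$ steps belongs to the system if and only if its set $W$ of upward steps is upward closed in $(\{1,\dots,k\},\prec)$. This property passes to initial parts of the path, which gives (R2). For (R3), add an upward step if $k+1$ is greater under $\prec$ than some element of $W$, and a step to the right otherwise. In both cases the new set of upward steps is upward closed in $\{1,\dots,k+1\}$.
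\end{proof}

\begin{proof}(of Theorem~\ref{t:rays})
Write $\gamma\le\gamma'$ if $\gamma'-\gamma$ is nondecreasing. By (D2) this is a linear order on $\Gamma$. Its least element is the horizontal half-axis, and its greatest element is the vertical one. On $T=\Gamma$ define $F_k(\gamma)=\gamma(k)$. If $\gamma\le\gamma'$, then
\[
\gamma(k)-\gamma(k-1)\le\gamma'(k)-\gamma'(k-1),
\]
so $(F_k)$ is a chain. Take the integral chain $(A_k)$ from part 2) of Theorem~\ref{t:chain}, and let $\prec$ be the order it defines. By Lemma~\ref{l:cons}, it remains to bound the error of $S_\prec$.

Let $p$ be a grid point on level $k\ge1$, let $\gamma\in\Gamma$ pass through $p$, and put $e=\log k+1$. The upward steps of $S_\prec(p)$ are the $p_y$ greatest elements of $\{1,\dots,k\}$. By Observation~\ref{o:order}, the indices $i\le k$ with $\gamma\in U_i$ are the $A_k(\gamma)$ greatest elements. One of these two sets contains the other, and their sizes differ by
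\[
|p_y-A_k(\gamma)|=|F_k(\gamma)-A_k(\gamma)|\le e.
\]
Let $h_j$ be the height of $S_\prec(p)$ on level $j\le k$. Counting the elements of the two sets in $\{1,\dots,j\}$, we get $|h_j-A_j(\gamma)|\le e$. Therefore $|h_j-\gamma(j)|\le2e$.

So on every integer level, the points of the path and of the ray are at distance at most $2\sqrt2\,e$. Every point of the arc from $o$ to $p$ is within distance $1$ of a point of this arc on an integer level. Hence the Hausdorff distance is at most $2\sqrt2(\log k+1)+1$.
\end{proof}

If the family is given only in the triangle $x+y\le n$, the same proof with part 1) of Theorem~\ref{t:chain} gives error $O(\log n)$ there. The straight rays form a diffused family, so the lower bound of~\cite{CKNT09} shows that Theorem~\ref{t:rays} is optimal.

\section{Higher dimensions}\label{s:high}

To prove Theorem~\ref{t:seq}, we order a given finite set so that every initial segment represents the whole set well. Once more the order is built by repeated halving. Optimizing each halving separately and adding up the errors would give only the exponent in Theorem~\ref{t:abn}. We choose the halvings at random, so that their errors partly cancel.

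Random trees of halvings have been used for numerical integration by Dwivedi and Mackey~\cite{DM21} and by Bansal and Jiang~\cite{BJ25}. Treating one coordinate by prefix sums and the others by dyadic intervals is the device of Nikolov~\cite{Nik17}. We also need the following theorem of Kulkarni, Reis and Rothvoss.

\begin{theorem}\textnormal{\cite{KRR24}}\label{t:krr}
There is an absolute constant $c\ge1$ with the following property. For any vectors $v_1,\dots,v_\ell$ of Euclidean norm at most $1$, there are random signs $\xi_1,\dots,\xi_\ell\in\{-1,1\}$ such that, for every $t\le\ell$ and every unit vector $u$,
\[
\E\exp\Bigl(\bigl\langle u,\textstyle\sum_{i\le t}\xi_iv_i\bigr\rangle^2/c^2\Bigr)\le2.
\]
\end{theorem}

Fix a multiset $P$ of $n=2^m$ points in $[0,1]^d$, where $m\ge1$. In each coordinate, replace the values by their ranks $0,\dots,n-1$, breaking ties arbitrarily. Every box $[0,b]$ then selects the same points as one of the $(n+1)^d$ \emph{rank boxes}
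\[
\{0,\dots,r_1-1\}\times\dots\times\{0,\dots,r_d-1\},\qquad 0\le r_i\le n.
\]
Put $\sigma=(m+1)^{d-1}$ and $K=4c\sigma$.

\begin{lemma}\label{l:halve}
Every $Q\subseteq P$ of even size has a random partition into two parts $Q_0,Q_1$ of equal size with the following property. For every rank box $B$, the variable $Z=|Q_0\cap B|-|Q_1\cap B|$ satisfies
\[
\E e^{\lambda Z}\le e^{\lambda^2K^2}\qquad\text{for all }\lambda\in\R.
\]
\end{lemma}

\begin{proof}
Consider the products of $d-1$ dyadic intervals of $\{0,\dots,n-1\}$. For a point $q$, let $\varphi(q)$ be the $0/1$ vector that records which of these products contain the first $d-1$ coordinates of $q$. It has exactly $\sigma$ ones. (For $d=1$ there is just the empty product, and $\varphi(q)=1$.)

List $Q$ as $q_1,q_2,\dots$ by increasing last coordinate, and apply Theorem~\ref{t:krr} to the vectors
\[
v_i=\frac{\varphi(q_{2i-1})-\varphi(q_{2i})}{2\sqrt\sigma}.
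\]
Multiplying all the signs by one further independent uniform sign, we may assume that their joint distribution is symmetric. If $\xi_i=1$, put $q_{2i-1}$ into $Q_0$ and $q_{2i}$ into $Q_1$. Otherwise do the opposite.

Write $B=B'\times\{0,\dots,r-1\}$. The set $B'$ is a disjoint union of at most $\sigma$ dyadic products. Let $u$ be the $0/1$ vector of these products. Then $\|u\|\le\sqrt\sigma$, and $\langle u,\varphi(q)\rangle$ indicates whether $q$ projects into $B'$. The condition on the last coordinate selects the first $t$ pairs, for some $t$, and at most one more point. Hence
\[
|Z-Z'|\le1,\qquad\text{where}\quad Z'=2\sqrt\sigma\,\Bigl\langle u,\sum_{i\le t}\xi_iv_i\Bigr\rangle.
\]
By Theorem~\ref{t:krr}, we have $\E\exp\bigl(Z'^2/(2c\sigma)^2\bigr)\le2$. Using $Z^2\le2Z'^2+2$ and Jensen's inequality, we obtain
\[
\E\exp(Z^2/K^2)\le\sqrt2\,e^{1/8}<2.
\]
Expanding the exponential shows that $\E Z^{2j}\le j!\,K^{2j}$ for all $j\ge0$. The odd moments vanish, as $Z$ is symmetric. Since $(j!)^2\le(2j)!$, it follows that
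\[
\E e^{\lambda Z}\le\sum_{j\ge0}\frac{j!\,(\lambda K)^{2j}}{(2j)!}\le e^{\lambda^2K^2}.
\]
\end{proof}

\begin{lemma}\label{l:ordering}
There is a total order on $P$ such that, for every $k\le n$ and every box $B=[0,b]$, the set $P_k$ of the first $k$ points satisfies
\[
\Bigl|\,|P_k\cap B|-\frac kn|P\cap B|\,\Bigr|\le4c\sqrt{d+1}\,(m+1)^d.
\]
\end{lemma}

\begin{proof}
Split $P$ by Lemma~\ref{l:halve}. Then split both parts by the same lemma, with fresh randomness, and continue for $m$ rounds. In each split, all points of $Q_0$ are placed before all points of $Q_1$. This defines a random total order.

The case $k=n$ is trivial, so fix $0\le k<n$ and a rank box $B$. Let $Q^j$ be the part that contains position $k+1$ after $j$ rounds. It has $2^{m-j}$ points, and the fraction of them that lie in $P_k$ is
\[
\rho_j=\frac{k\bmod2^{m-j}}{2^{m-j}}.
\]
This number is not random. Put
\[
\Delta_j=|P_k\cap Q^j\cap B|-\rho_j|Q^j\cap B|.
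\]
We want to bound $\Delta_0$, and we know that $\Delta_m=0$. For $j<m$, let $n_0$ and $n_1$ be the numbers of points of $B$ in the two halves of $Q^j$, and let $Z_j=n_0-n_1$.

\emph{Case 1.} If $\rho_j<1/2$, then $Q^{j+1}$ is the first half and $\rho_{j+1}=2\rho_j$. So
\[
\Delta_j-\Delta_{j+1}=2\rho_jn_0-\rho_j(n_0+n_1)=\rho_jZ_j.
\]

\emph{Case 2.} If $\rho_j\ge1/2$, then the first half lies in $P_k$, the part $Q^{j+1}$ is the second half, and $\rho_{j+1}=2\rho_j-1$. So
\[
\Delta_j-\Delta_{j+1}=n_0+(2\rho_j-1)n_1-\rho_j(n_0+n_1)=(1-\rho_j)Z_j.
\]

Thus $\Delta_0=\sum_{j<m}a_jZ_j$, with fixed coefficients $a_j\in[0,\frac12]$. Conditionally on the first $j$ rounds, the variables $Z_0,\dots,Z_{j-1}$ are determined, and $Z_j$ satisfies the bound of Lemma~\ref{l:halve}. Hence $\E e^{\lambda\Delta_0}\le e^{m\lambda^2K^2/4}$ for all $\lambda$. By Markov's inequality,
\[
\Pr[\,|\Delta_0|>z\,]\le2e^{-z^2/(mK^2)}\qquad(z>0).
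\]
Take $z=K(m+1)\sqrt{d+1}$, which is the bound in the statement. There are at most $2^{m+d(m+1)}$ pairs $(k,B)$. So the probability that the bound fails for one of them is at most $(2/e)^{(d+1)(m+1)}<1$.
\end{proof}

\begin{proof}(of Theorem~\ref{t:seq})
By the inequality of Kiefer and Wolfowitz~\cite{KW58}, there is a constant $c_d$ such that, for every $\mu$ and every $M$, an independent sample of $M$ points from $\mu$ has discrepancy at most $c_d\sqrt M$ with positive probability.

For $j\ge0$ let $\ell_j=2^{2^j}$. Take a multiset of $\ell_j^2$ points with discrepancy at most $c_d\ell_j$, and order it by Lemma~\ref{l:ordering}, with $m=2^{j+1}$. Let $W_j$ be the list of its first $\ell_j$ points. For $k\le\ell_j$, the first $k$ points of $W_j$ have discrepancy at most
\[
4c\sqrt{d+1}\,(2^{j+1}+1)^d+\frac{k}{\ell_j^2}\,c_d\ell_j\le C\,2^{jd},
\]
where $C$ depends only on $d$.

Our sequence is the concatenation of $W_0,W_1,W_2,\dots$. Suppose that its $N$th term lies in $W_J$, where $N\ge2$. Discrepancy is subadditive under unions of multisets, so the first $N$ terms have discrepancy at most
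\[
C\sum_{j\le J}2^{jd}\le2C\,2^{Jd}.
\]
If $J\ge1$, then $N>\ell_{J-1}$, and therefore $2^J\le2\log N$. The last inequality also holds for $J=0$. So the discrepancy is at most $2C(2\log N)^d$.
\end{proof}

What remains is property (P) for $d\ge3$. There one would have to follow a measure on $[0,1]^{d-1}$ that changes from slice to slice. Lemma~\ref{l:ordering} does this when the measure does not change, and Lemma~\ref{l:insert} does it when $d-1=1$. We do not know whether the two can be combined.

\end{document}
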